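\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\CI}{\mathbf{CI}}
\newcommand{\T}{\mathbf{T}}

\begin{document}
\title[Dimension free concentration with an arbitrary profile]
{From dimension free concentration with an arbitrary profile to transport-entropy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constants, the best dimension free concentration profile of an arbitrary probability measure on a Polish metric space, for every $\ell_p$ product distance. We also characterize the measures having a profile $\exp(-a[r-r_o]_+^k)$, with no loss in the constant $a$. This answers a question of Gozlan, Roberto and Samson. The estimate of the profile extends to products with a fixed number of factors.
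\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure on a complete separable metric space $(\X,d)$. All sets and functions are Borel. For $p\in[1,\infty]$, $x,y\in\X^n$ and $A\subset\X^n$, put
\[
d_p(x,y)=\big\|\big(d(x_i,y_i)\big)_{1\le i\le n}\big\|_p,\qquad A_{r,p}=\{x\in\X^n;\ d_p(x,A)\le r\},
\]
and write $A_r$ when $n=1$. Given a non increasing function $\alpha:\R^+\to\R^+$, we say, as in \cite{GRS15}, that $\mu$ satisfies the \emph{dimension free concentration inequality} $\CI_p^\infty(\alpha)$ if $\mu^n(A_{r,p})\ge1-\alpha(r)$ whenever $n\ge1$, $r\ge0$ and $\mu^n(A)\ge1/2$. It is convenient to invert the profile. For $t>0$, let
\[
R_{p,n}(t)=\inf\big\{r\ge0;\ \mu^n(A_{r,p})\ge1-e^{-t}\text{ whenever }\mu^n(A)\ge1/2\big\},\qquad R_p(t)=\sup_nR_{p,n}(t).
\]
The letter $C$ stands for universal constants, which do not depend on $p$ and may change from line to line. The sign $\asymp$ denotes equality up to such constants.

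Let $\lambda$ be the best constant in the Poincar\'e inequality
\begin{equation}\label{Poincare}
\lambda\Var_\mu(f)\le\int|\nabla^-f|^2\,d\mu,\qquad |\nabla^-f|(x)=\limsup_{y\to x}\frac{[f(x)-f(y)]_+}{d(x,y)},
\end{equation}
for Lipschitz $f$, and let $\overline\Phi$ be the standard Gaussian tail function. One has
\begin{equation}\label{known}
\frac{\overline\Phi^{-1}(e^{-t})}{\sqrt\lambda}\le R_2(t)\le\frac{Ct}{\sqrt\lambda},\qquad t\ge1.
\end{equation}
The lower bound is the main theorem of Gozlan, Roberto and Samson \cite{GRS15}. The upper bound goes back to Gromov and Milman \cite{GM83}, and is proved in this generality in \cite[Section 5]{GRS15}. So $\lambda$ decides whether $R_2$ is finite, but it leaves the growth of $R_2$ anywhere between $\sqrt t$ and $t$. The slowest growth was characterized by Gozlan \cite{Goz09}: for $2\le p<\infty$, the profile $\exp(-a[r-r_o]_+^p)$ holds for some $r_o$ if and only if $\mu$ satisfies Talagrand's inequality $aW_p^p(\,\cdot\,,\mu)\le H(\,\cdot\,|\mu)$, where $W_p$ is the Kantorovich distance and $H$ the relative entropy. Question $\mathbf{(Q)}$ of \cite{GRS15} asks for a functional inequality equivalent to $\CI_p^\infty(\alpha)$ when
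\begin{equation}\label{power}
\alpha(r)=\exp\big(-a[r-r_o]_+^k\big)
\end{equation}
with a general exponent $k$. The case $p=2$, $1<k<2$ is singled out there as open.

In this paper we compute $R_p$ for every $\mu$ and every $p$, and we answer $\mathbf{(Q)}$. Two quantities are involved, and both are defined on a single copy of $\X$. For a non decreasing right continuous cost $c:\R^+\to[0,\infty]$ with $c(0)=0$ and a bounded function $g$, let
\[
Q_cg(x)=\inf_{y\in\X}\{g(y)+c(d(x,y))\}.
\]
This function is upper semicontinuous, and $\inf g\le Q_cg\le g$. When $p=\infty$, we agree that $t^{1/p}=1$, and that $x^p$ equals $0$ for $0\le x<1$ and $+\infty$ for $x\ge1$.

\begin{defi}\label{def}
The \emph{non local Poincar\'e constant} $K_p\in[0,\infty]$ is the infimum of the numbers $K>0$ such that, for the cost $c(r)=(r/K)^p$,
\begin{equation}\label{nonlocal}
\Var_\mu(g)\le4\int(g-Q_cg)\,d\mu,\qquad\forall g:\X\to[0,1].
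\end{equation}
For $s\ge0$, the \emph{relative concentration radius} $\rho(s)\in[0,\infty]$ is the infimum of the numbers $r\ge0$ such that
\begin{equation}\label{relative}
\mu(\X\setminus A_r)\le e^{-s}\mu(\X\setminus A),\qquad\forall A\subset\X\text{ with }\mu(A)\ge1/2.
\end{equation}
\end{defi}

For $p=2$, \eqref{nonlocal} is another form of \eqref{Poincare}: we show in Corollary \ref{K2} that $K_2\asymp\lambda^{-1/2}$.

\subsection{Main results}
For $t\ge1$, define
\[
N_p(t)=\sup\Big\{\big\|\big(\rho(t_1),\dots,\rho(t_m)\big)\big\|_p;\ m\ge1,\ t_i\ge1,\ t_1+\dots+t_m\le t\Big\}.
\]
This is within a factor $2$ of the simpler quantity $S_p(t)=\sup_{1\le s\le t}(t/s)^{1/p}\rho(s)$.

\begin{thm}\label{main}
Let $p\in[1,\infty]$. If $K_p=\infty$, then $R_p(t)=\infty$ for all $t>\log2$. If $K_p<\infty$, then for all $t\ge1$,
\begin{equation}\label{order}
R_p(t)\asymp K_pt^{1/p}+N_p(t).
\end{equation}
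If moreover $p<\infty$, then
\begin{equation}\label{additive}
N_p(t)-CK_pt^{1/p}\le R_p(t)\le N_p(t)+CpK_pt^{1/p}.
\end{equation}
\end{thm}

For $p=2$ and $\lambda>0$, this closes the gap in \eqref{known}:
\[
R_2(t)\asymp\sqrt{t/\lambda}+\sup_{1\le s\le t}\sqrt{t/s}\,\rho(s),\qquad |R_2(t)-N_2(t)|\le C\sqrt{t/\lambda}.
\]

We say that $\mu$ satisfies the \emph{transport-entropy inequality} $\T(c)$ if
\[
\inf\E\big[c(d(X,Y))\big]\le H(\nu|\mu)
\]
for every probability measure $\nu$, the infimum being over the couplings $(X,Y)$ of $\nu$ and $\mu$. The next theorem answers $\mathbf{(Q)}$. The constant $a$ is the same in its three statements.

\begin{thm}\label{thmQ}
Let $1\le k<p\le\infty$ and $a>0$. The following are equivalent.
\begin{enumerate}
\item For some $r_o\ge0$, $\mu$ satisfies $\CI_p^\infty(\alpha)$ with the profile \eqref{power}.
\item $K_p<\infty$, and for some $r_1\ge0$,
\[
\mu(\X\setminus A_r)\le e^{-a[r-r_1]_+^k}\,\mu(\X\setminus A),\qquad\forall r\ge0,\quad\forall A\subset\X\text{ with }\mu(A)\ge1/2.
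\]
\end{enumerate}
If $k>1$, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] For some $b,\varepsilon>0$, $\mu$ satisfies $\T(c)$ with
\[
c(r)=a[r-b]_+^k+\varepsilon\min\big(1,(r/b)^p\big),
\]
the last term being omitted when $p=\infty$.
\end{enumerate}
\end{thm}

\begin{rem}\label{remQ}
The other exponents, and the endpoint $k=1$, behave as follows.
\begin{enumerate}
\item For $k<1$, statement (1) is equivalent to $K_p<\infty$. For $k>p$, it holds only for Dirac masses. Both facts follow from Theorem \ref{main} and Lemma \ref{rhoK}. The case $k=p\ge2$ is Gozlan's theorem, and for $p<2$ only Dirac masses have a non trivial profile \cite{GRS15}. So all the cases of $\mathbf{(Q)}$ are covered.
\item For $k=1$, statement (3) is strictly stronger than (2). The measure $\frac12e^{-|x|}dx$ satisfies (2) with $p=2$ and $a=1$, by its isoperimetric inequality \cite{Tal91}. But (3) would make $e^{|x|}$ integrable, as one sees by taking $g=\min(|x|,T)$ in \eqref{dual} below.
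\end{enumerate}
\end{rem}

If a universal dilation of the distance is allowed, then every profile corresponds to one transport-entropy inequality. No regularity of $\alpha$ is required.

\begin{thm}\label{thmT}
Let $p<\infty$, let $\alpha$ be any profile, and put, with $\sup\emptyset=0$,
\[
c_\alpha(r)=\sup\big\{t\min\big(1,(r/R)^p\big);\ t\ge1,\ R>0,\ \alpha(R)\le e^{-t}\big\}.
\]
If $\mu$ satisfies $\CI_p^\infty(\alpha)$, then it satisfies $\T(c_\alpha(\,\cdot\,/C))$. Conversely, if $\mu$ satisfies $\T(c_\alpha)$, then $\mu^n(A_{Cr,p})\ge1-\alpha(r)$ for all $n$, all $A$ with $\mu^n(A)\ge1/2$ and all $r>0$ with $\alpha(r)\le1/e$.
\end{thm}

We also obtain a criterion for Talagrand's inequality itself.

\begin{cor}\label{corT}
Let $p<\infty$. The best constant $\tau_p\in[0,\infty]$ in $W_p^p(\,\cdot\,,\mu)\le\tau_pH(\,\cdot\,|\mu)$ satisfies
\[
\tau_p^{1/p}\asymp K_p+\sup_{s\ge1}\frac{\rho(s)}{s^{1/p}}.\qquad\text{In particular,}\qquad\tau_2\asymp\frac1\lambda+\sup_{s\ge1}\frac{\rho(s)^2}{s}.
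\]
If $K_p<\infty$ and $\tau_p=\infty$, then $R_p(t)/N_p(t)\to1$ as $t\to\infty$.
\end{cor}

Our universal constants are far from optimal. In particular, \eqref{order} contains the lower bound in \eqref{known} only up to a numerical factor. We do not treat the variant for convex sets considered in \cite[Section 6]{GRS15}.

\subsection{Observable diameters and products of fixed dimension}
The observable diameter $\mathrm{Obs\,Diam}(\X^n,d_p,\mu^n,\kappa)$ is the supremum, over $1$-Lipschitz functions $f$, of the least length of an interval containing $f$ with probability at least $1-\kappa$. For $\kappa<1/2$ it lies between $R_{p,n}(\log(1/\kappa))$ and $2R_{p,n}(\log(2/\kappa))$, see \cite[Section 1.2]{GRS15}. Theorem \ref{main} and Lemma \ref{self} therefore give
\[
\sup_n\mathrm{Obs\,Diam}(\X^n,d_p,\mu^n,e^{-t})\asymp K_pt^{1/p}+N_p(t),\qquad t\ge1.
\]

When $K_p=\infty$, one wants to know the dependence on $n$. For $\delta\in[0,1/2]$, define $K_p(\delta)$ and $\rho_\delta(s)$ as in Definition \ref{def}, with \eqref{nonlocal} and \eqref{relative} replaced by
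\[
\Var_\mu(g)\le4\int(g-Q_cg)\,d\mu+\delta\qquad\text{and}\qquad\mu(\X\setminus A_r)\le e^{-s}\max\big(\mu(\X\setminus A),\delta\big).
\]
For $t\ge1$ and $0\le\theta\le t$, let
\[
\Lambda_p(t,\theta)=K_p(\delta)\,t^{1/p}+\sup_{\max(1,\theta)\le s\le t}(t/s)^{1/p}\rho_\delta(s),\qquad\text{where }\delta=\min(\theta,1/2).
\]
Thus $\Lambda_p(t,0)=K_pt^{1/p}+S_p(t)$.

\begin{thm}\label{thmn}
Put $\Lambda_{p,n}(t)=\Lambda_p(t,t/n)$. For every $\mu$, every $p\in[1,\infty]$, $n\ge1$ and $t\ge1$,
\[
R_{p,n}(t)\le C\Lambda_{p,n}(Ct)\qquad\text{and}\qquad\Lambda_{p,n}(t)\le CR_{p,n}(Ct).
\]
\end{thm}

\subsection{Tools}
The first tool is the duality of Bobkov and G\"otze \cite{BG99}, see also \cite[Section 3]{GL10}. For a continuous cost $c:\R^+\to\R^+$, the inequality $\T(c)$ is equivalent to the case $\delta=0$ of
\begin{equation}\label{dual}
\log\int e^{Q_cg}\,d\mu\le\int g\,d\mu+\delta,\qquad\forall g\text{ bounded}.
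\end{equation}
Such inequalities tensorize and imply concentration, by the method of Marton \cite{M86}.

For the lower bounds we test concentration on sums $g(x_1)+\dots+g(x_n)$, as in \cite{GRS15}. We replace the Central Limit Theorem by a change of measure, in a dimension that depends on $g$. We also use Talagrand's device of testing concentration on product sets \cite[Proposition 5.1]{Tal91}.

The main new ingredient is Proposition \ref{key}, a sufficient condition for \eqref{dual} in terms of $K_p$ and $\rho$. It asks the cost to be small at short distances, but it loses no constant factor at long distances. This is what makes \eqref{additive} and Theorem \ref{thmQ} possible.

Section 2 discusses earlier work, and Section 3 gathers elementary lemmas. The lower bounds are proved in Section 4. Section 5 contains Proposition \ref{key} and the proofs of Theorems \ref{main} and \ref{thmT} and of Corollary \ref{corT}. Theorems \ref{thmQ} and \ref{thmn} are proved in Sections 6 and 7.

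\section{Comparison with earlier results}

\subsection{Euclidean and two level enlargements}
Several functional inequalities are known to imply $\CI_2^\infty$ with the profile \eqref{power} and $1<k<2$, see \cite{LO00,GGM05,Goz10}. In the converse direction, Gozlan \cite[Section 4]{Goz09} showed that, on a Euclidean space, $\T(\varepsilon\min(r^2,r^k))$ holds for some $\varepsilon>0$ if and only if, for some $a,b>0$ and all $n$,
\begin{equation}\label{twolevel}
\mu^n\big(A+\sqrt t\,B_2+t^{1/k}B_k\big)\ge1-be^{-at},\qquad t\ge0,\quad\mu^n(A)\ge1/2.
\end{equation}
Here $B_k$ is the unit ball of $\ell_k$. For large $t$ and $n$, this enlargement is much smaller than $A+t^{1/k}B_2$.

For the profile \eqref{power} with $1\le k\le p<\infty$, the cost $c_\alpha$ is comparable to $\min(r^p,r^k)$, with constants depending on the parameters. So Theorem \ref{thmT} shows that the Euclidean inequality always improves to \eqref{twolevel}. For $k=1$ this was obtained in \cite{GRS15}, by means of the consequences of the Poincar\'e inequality found in \cite{BL97,BGL01}.

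\subsection{Criteria on the real line}
The closest antecedent of Corollary \ref{corT} and Proposition \ref{key} is a theorem of Gozlan \cite{Goz12}. For $\X=\R$ and a convex cost which is quadratic near $0$, he proved that the transport-entropy inequality is equivalent, up to constants, to the Poincar\'e inequality together with a uniform bound on the conditional tails of $\mu$. Condition \eqref{relative} is a metric version of that bound. His proof treats short and long distances separately and adds the two optimal costs, which is possible because the monotone coupling is optimal for both. That step is specific to the line. He also showed that Poincar\'e and ordinary Gaussian concentration do not imply $\tau_2<\infty$. So the factor $\mu(\X\setminus A)$ in \eqref{relative} cannot be dropped.

For $p=\infty$, Bobkov and Houdr\'e \cite{BH00} characterized the measures on $\R$ with a non trivial profile by a condition of the same kind. The case $p=\infty$ of our results should be seen as a metric form of their theorem.

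On general metric spaces, transport-entropy inequalities were characterized in \cite{GRS13} by logarithmic Sobolev inequalities in which $g-Q_cg$ plays the role of the squared gradient. Inequality \eqref{nonlocal} is the analogue for the variance. The idea of treating a bounded part by the Poincar\'e inequality, and the remainder by tail estimates, appears in \cite{CG06}.

\subsection{Dimension dependent estimates}
Suppose that $\X$ has finite diameter $\Delta$. Ozawa and Shioya \cite{OS14} proved that the observable diameter of $\X^n$ is $O(n^{1/(2p)})$. Shioya \cite{Shi26} recently found its order, for every $p$, when $\mu$ has a density on $[0,1]$ with one interior zero of power type. Since $\rho_\delta\le\Delta$, Theorem \ref{thmn} shows that on any bounded space $R_{p,n}(t)+\Delta$ has the order of $K_p(1/n)+\Delta$, for $n\ge2$ and each fixed $t\ge C$. The constant $K_p(1/n)$ still has to be evaluated in a given example. Exact exponents in the regime where $t$ is proportional to $n\to\infty$ are studied in \cite{Yu22}.

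The defect $\delta$ is modelled on weak Poincar\'e inequalities \cite{RW01}, which were used in \cite{BCR05} to prove concentration for products. The shape of $\Lambda_{p,n}$ recalls Lata\l a's formula for the moments of sums of i.i.d.\ random variables \cite{Lat97}.

\section{Some properties of the concentration radii}

Our statements are trivial for Dirac masses, which we exclude from now on.

\subsection{Elementary facts}
We have $A_r=\bigcap_{r'>r}A_{r'}$, so the infima defining $R_{p,n}$ and $\rho_\delta$ are attained when they are finite. By tightness, $R_{p,n}$ is finite, and so is $\rho_\delta$ for $\delta>0$. Considering cylinders, one sees that $R_{p,n}$ is non decreasing in $n$. The function $\rho_\delta$ is non decreasing and vanishes at $0$. Since $(A_r)_{r'}\subset A_{r+r'}$, the function $\rho=\rho_0$ is subadditive. For $t\ge1$ and integers $M\ge1$,
\begin{equation}\label{SN}
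\tfrac12S_p(t)\le N_p(t)\le S_p(t),\qquad S_p(Mt)\le M^2S_p(t).
\end{equation}
For the first inequality, take $\lfloor t/s\rfloor$ numbers $t_i$ equal to $s$. For the second, use $\rho(t_i)\le(t_i/t)^{1/p}S_p(t)$. For the third, use $\rho(Mt)\le M\rho(t)$. We shall also use the simple bound
\begin{equation}\label{varlip}
|\Var_\mu(g)-\Var_\mu(u)|\le2\int|g-u|\,d\mu,\qquad g,u:\X\to[0,1].
\end{equation}

\begin{lem}\label{rhoK}
One has $0<\rho(1)\le8K_p$. Hence $\rho(s)\le8K_p(s+1)$ for all $s\ge0$.
\end{lem}

\begin{proof}
There is an open ball with measure in $(0,1/2]$. Its complement violates \eqref{relative} for $r=0$ and $s=1$, so $\rho(1)>0$. Let $K>K_p$ and $\mu(A)\ge1/2$, and apply \eqref{nonlocal} to $g=\1_{\X\setminus A}$. Since $Q_cg=g$ outside $A_K\setminus A$, we get $\frac12\mu(\X\setminus A)\le4\mu(A_K\setminus A)$. This means that $\mu(\X\setminus A_K)\le\frac78\mu(\X\setminus A)$. Iterate, and note that $(7/8)^8\le1/e$.
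\end{proof}

\begin{lem}\label{small}
Suppose that $\mu(B_r)\ge1-\gamma$ whenever $\mu(B)\ge1/2$. Then $\mu(A_r)\ge1/2$ whenever $\mu(A)>\gamma$.
\end{lem}

\begin{proof}
Otherwise $B=\X\setminus A_{r'}$ has measure at least $1/2$ for some $r'>r$. As $A\cap B_r=\emptyset$, we get $\mu(A)\le\gamma$.
\end{proof}

\subsection{Self improvement}
The next lemma is a form of Talagrand's argument, see \cite{Tal91} and \cite[Section 4.3]{GRS15}.

\begin{lem}\label{block}
Let $0<w\le1/2$ and $\ell=\lfloor1/(2w)\rfloor$. If $\mu(\X\setminus A)\le w$ and $\mu(\X\setminus A_r)>e^{-s}w$, then
\[
\mu^\ell(A^\ell)\ge1/2\qquad\text{and}\qquad\mu^\ell\big(\X^\ell\setminus(A^\ell)_{r,p}\big)>e^{-s-3}.
\]
\end{lem}

\begin{proof}
First, $\mu(A)^\ell\ge1-\ell w\ge1/2$. A point with one coordinate outside $A_r$ and the others in $A$ is not in $(A^\ell)_{r,p}$. Since $\ell\ge1/(4w)$, these points have measure $\ell\mu(\X\setminus A_r)\mu(A)^{\ell-1}>e^{-s}/8$.
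\end{proof}

\begin{lem}\label{self}
\emph{(i)} For $s\ge0$, $\rho(s)\le R_p(s+3)$.

\emph{(ii)} For $t\ge s\ge t_o>\log2$, $R_p(t)\le C(t_o)(t/s)R_p(s)$, where $C(t_o)$ depends only on $t_o$.

\emph{(iii)} If $\mu^n(A)\ge1/2$, then $\int d_p(x,A)\,\mu^n(dx)\le CR_p(1)$.
\end{lem}

\begin{proof}
Point (i) follows from Lemma \ref{block} with $w=\mu(\X\setminus A)$.

Applying (i) to each $\mu^m$ on $(\X^m,d_p)$ and iterating, we get $R_p(j(s-3))\le jR_p(s)$ for $s\ge4$ and integers $j\ge1$. To prove (ii), it thus remains to bound $R_p(4)$ by a multiple of $r=R_p(t_o)$, which we may assume finite. Let $\gamma=1/2-e^{-t_o}>0$. Choose $\ell=\ell(t_o)$ so that all the atoms of the binomial law $\mathcal B(\ell,v)$ are at most $\gamma/2$, for every $v\in[1/2,1-e^{-4}]$. Let $P_j(v)$ be the mass that $\mathcal B(\ell,v)$ gives to $[j,\infty)$.

Take $A\subset\X^m$ with $v=\mu^m(A)$ in this interval, and choose $j$ with $1/2\le P_j(v)\le1/2+\gamma/2$. Consider the set of points of $(\X^m)^\ell$ having at least $j$ blocks in $A$. Every point of its $r$-enlargement has at least $j$ blocks in $A_{r,p}$. Hence $P_j(\mu^m(A_{r,p}))\ge1/2+\gamma$. Since $P_j$ is $\ell$-Lipschitz on $[0,1]$, we obtain $\mu^m(A_{r,p})\ge v+\gamma/(2\ell)$. Iterating gives $R_p(4)\le\lceil\ell/\gamma\rceil r$.

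Point (iii) follows by integrating the tail bound $R_p(t)\le CtR_p(1)$, $t\ge1$.
\end{proof}

\subsection{Inf-convolution and concentration}
We recall the dual form of Marton's argument. On $\X^n$, the operator $Q_c$ is defined with the cost $\sum_ic(d(x_i,y_i))$.

\begin{lem}\label{tensor}
If $\mu$ satisfies \eqref{dual}, then $\mu^n$ satisfies it with $n\delta$ in place of $\delta$. Moreover, for every non empty $B\subset\X^n$,
\[
\log\frac1{\mu^n(B)}\ge\int c_B\,d\mu^n-n\delta,\qquad\text{where }c_B(y)=\inf_{x\in B}\sum_{i=1}^nc(d(x_i,y_i)).
\]
\end{lem}

\begin{proof}
Write $x=(x',x_n)$ and $h(y_n)=\int g(\,\cdot\,,y_n)\,d\mu^{n-1}$. For every $y_n$,
\[
Q_cg(x',x_n)\le Q_c[g(\,\cdot\,,y_n)](x')+c(d(x_n,y_n)).
\]
By induction, $\log\int e^{Q_cg(x',x_n)}\mu^{n-1}(dx')\le Q_ch(x_n)+(n-1)\delta$, and we apply \eqref{dual} to $h$. For the second claim, take $g=-\min(c_B,T)$, note that $Q_cg\ge0$ on $B$, and let $T\to\infty$.
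\end{proof}

\section{From concentration to the non local Poincar\'e inequality: lower bounds}

\begin{prop}\label{lowerK}
If $t\ge300$, $0<\delta\le1/2$ and $n\ge2t/\delta$, then $K_p(\delta)t^{1/p}\le5R_{p,n}(t)$. Moreover, $K_pt^{1/p}\le CR_p(t)$ for all $t\ge1$.
\end{prop}

\begin{proof}
We prove the first claim, allowing also $\delta=0$ and $n=\infty$, with $R_{p,\infty}=R_p$. The second claim then follows, using Lemma \ref{self} (ii) when $t<300$.

Take $K$ with $Kt^{1/p}>5R_{p,n}(t)$ and let $c(r)=(r/K)^p$. Suppose that some $g:\X\to[0,1]$ satisfies
\[
\Var_\mu(g)>4D+\delta,\qquad\text{where }u=Q_cg,\quad D=\int(g-u)\,d\mu.
\]
By \eqref{varlip}, $\sigma^2:=\Var_\mu(u)>\frac12\Var_\mu(g)>2D+\delta/2$. As $0<\sigma^2\le1/4$, there is an integer $m$ with $V:=m\sigma^2\in[t-3,t-2]$, and $m\le n$.

Let $\nu$ be the probability measure with density $1+u-\int u\,d\mu\in[0,2]$ with respect to $\mu$. Then $\int u\,d\nu=\int u\,d\mu+\sigma^2$ and $\Var_\nu(u)\le2\sigma^2$. Define two subsets of $\X^m$:
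\[
A=\Big\{\sum_ig(y_i)\le m\int g\,d\mu+2\sqrt V\Big\},\qquad B=\Big\{\sum_iu(x_i)\ge m\int u\,d\mu+V-2\sqrt V\Big\}.
\]
By Chebyshev's inequality, $\mu^m(A)\ge1/2$ and $\nu^m(B)\ge1/2$. By the Cauchy-Schwarz inequality,
\[
1/4\le\nu^m(B)^2\le\mu^m(B)(1+\sigma^2)^m\le\mu^m(B)e^{t-2}.
\]
So $\mu^m(B)>e^{-t}$. Consequently there are $x\in B$ and $y\in A$ with $d_p(x,y)<Kt^{1/p}/5$. Then
\[
\frac t5\ge\sum_ic(d(x_i,y_i))\ge\sum_i\big(u(x_i)-g(y_i)\big)\ge V-4\sqrt V-mD\ge\frac V2-4\sqrt V\ge\frac V4\ge\frac{t-3}4,
\]
where we used $V\ge256$. This is impossible for $t\ge300$. Hence $K_p(\delta)\le K$.
\end{proof}

\begin{cor}\label{K2}
One has $\lambda^{-1/2}\le K_2\le C\lambda^{-1/2}$.
\end{cor}

\begin{proof}
The upper bound follows from Proposition \ref{lowerK} and the upper bound in \eqref{known}. Let $K>K_2$, let $h$ be bounded and Lipschitz, and put $h_\tau(x)=\inf_y\{h(y)+d^2(x,y)/\tau\}$. For small $\tau$, \eqref{nonlocal} applied to $g=\frac12+\tau h/K^2$ reads $\Var_\mu(h)\le4K^2\tau^{-1}\int(h-h_\tau)\,d\mu$. By \cite[Section 3.1]{GRS15},
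\[
\limsup_{\tau\to0}\frac1\tau\int(h-h_\tau)\,d\mu\le\frac14\int|\nabla^-h|^2\,d\mu.
\]
This gives \eqref{Poincare} with the constant $K^{-2}$ for bounded functions. The general case follows by truncation.
\end{proof}

\begin{prop}\label{lowerN}
For all $t\ge1$, $N_p(t)\le R_p(t)+CR_p(1)t^{1/p}$.
\end{prop}

\begin{proof}
We may assume that $R_p$ is finite. Let $t_1,\dots,t_m\ge1$ with $\sum t_i\le t$, so that $m\le t$, and take real numbers $r_i<R_p(t_i)$. There are sets $A_i\subset\X^{n_i}$ of measure at least $1/2$ such that $f_i=d_p(\,\cdot\,,A_i)$ satisfies $\mu^{n_i}(f_i>r_i)>e^{-t_i}$. Let $(w_i)$ be a non negative unit vector for the norm dual to $\|\cdot\|_p$. On $\X^n$, $n=\sum n_i$, the function
\[
F(x^1,\dots,x^m)=\sum_iw_if_i(x^i)
\]
is $1$-Lipschitz for $d_p$. By Lemma \ref{self} (iii), $M:=2\int F\,d\mu^n\le CR_p(1)m^{1/p}$. Since $\mu^n(F\le M)\ge1/2$,
\[
\mu^n\big(F>M+R_p(t)\big)\le e^{-t}<\prod_i\mu^{n_i}(f_i>r_i)\le\mu^n\Big(F>\sum_iw_ir_i\Big).
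\]
Hence $\sum w_ir_i\le M+R_p(t)$. Optimizing gives $\|(R_p(t_i))_i\|_p\le R_p(t)+CR_p(1)t^{1/p}$. Finally, by subadditivity and Lemma \ref{self},
\[
\rho(t_i)\le\rho([t_i-3]_+)+\rho(3)\le R_p(t_i)+CR_p(1).\qedhere
\]
\end{proof}

\section{From the non local Poincar\'e inequality to transport-entropy inequalities}

We fix $\eta=10^{-5}$ and $\varepsilon_o=\eta/4$. The random variables $\xi,\xi'$ are independent and exponential with mean $1$.

\subsection{A sufficient condition}

\begin{prop}\label{key}
Let $\delta\in[0,1/2]$ and $K_p(\delta)<K<\infty$. Let $c:\R^+\to\R^+$ be non decreasing and right continuous, and put $\bar c(s)=\E\,c\big(\rho_\delta(s)+\rho_\delta(\xi')\big)$. Assume that
\begin{itemize}
\item[(a)] $c(r)\le\eta(r/K)^p$ for all $r\ge0$;
\item[(b)] $\E\,e^{\bar c(\xi)}\le1+\eta$.
\end{itemize}
Then \eqref{dual} holds. Condition \emph{(b)} is satisfied in particular if
\begin{equation}\label{bprime}
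c(2\rho_\delta(s))\le\varepsilon_o(1+s),\qquad\forall s\ge0.
\end{equation}
\end{prop}

\begin{proof}
The function $\rho_\delta$ is finite, by Lemma \ref{rhoK} when $\delta=0$. Under \eqref{bprime} we have $\bar c(s)\le\varepsilon_o(2+s)$, and (b) follows from $e^{2\varepsilon_o}/(1-\varepsilon_o)\le1+\eta$.

Assume (a) and (b). If $\mu(A)\ge1/2$, the definition of $\rho_\delta$ gives
\[
\mu\big(d(\,\cdot\,,A)>r\big)\le\max\big(\mu(\X\setminus A),\delta\big)\,\mathbb P(\rho_\delta(\xi)>r),\qquad\forall r\ge0.
\]
Since $c(0)=0$ and $c(\rho_\delta(s))\le\bar c(s)$, integrating this tail bound yields
\begin{equation}\label{tail}
\int c(d(x,A))\,\mu(dx)\le\int\big(e^{c(d(x,A))}-1\big)\,\mu(dx)\le\eta\max\big(\mu(\X\setminus A),\delta\big).
\end{equation}
Let $g$ be bounded with $\int g\,d\mu=0$, and let $u=Q_cg$. By right continuity of $c$, whenever the sets involved are non empty,
\begin{equation}\label{levels}
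u(x)\le v+c\big(d(x,\{g\le v\})\big),\qquad g(y)\ge v-c\big(d(y,\{u\ge v\})\big),\qquad v\in\R.
\end{equation}
We may assume that $\int e^u\,d\mu>1$, for otherwise there is nothing to prove.

\emph{Step 1: the medians of $u$ and $g$ are close to $0$.} For $s>0$, let
\[
G(s)=\min\{v;\ \mu(g\le v)\ge e^{-s}\},\qquad U(s)=\min\{v;\ \mu(u>v)\le e^{-s}\}.
\]
Then $G(\xi')$ has the law of $g$, and $U(\xi)$ has the law of $u$. Fix $s,s'>0$ and let $A=\{g\le G(s')\}$. By Lemma \ref{small} with $\gamma=e^{-s'}/2$, the set $A_{\rho_\delta(s')}$ has measure at least $1/2$. Hence $A_{\rho_\delta(s')+\rho_\delta(s)}$ has measure at least $1-e^{-s}$, and \eqref{levels} gives
\[
U(s)\le G(s')+c\big(\rho_\delta(s)+\rho_\delta(s')\big).
\]
Averaging over $s'=\xi'$, we get $U\le\bar c$. So $\int[e^u-1]_+\,d\mu\le\eta$ by (b).

Since $\int e^u\,d\mu>1$, it follows that $\int[1-e^u]_+\,d\mu\le\eta$. Thus $\mu(u<-3\eta)\le\eta/(1-e^{-3\eta})\le1/2$. By \eqref{levels} with $v=-3\eta$ and \eqref{tail},
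\[
\int[g]_+\,d\mu=\int[-g]_+\,d\mu\le4\eta,
\]
so $\mu(g>8\eta)\le1/2$. With $L=1/24$, we have in particular
\begin{equation}\label{medians}
\mu(g\le L/2)\ge1/2,\qquad\mu(u\ge-L/2)\ge1/2.
\end{equation}

\emph{Step 2: the bounded part.} Let $g_L=\max(-L,\min(g,L))$, define $u_L$ in the same way, and put $D=\int(g_L-u_L)\,d\mu\ge0$. By (a),
\[
u_L(x)-g_L(y)\le c(d(x,y))\le2L\,(d(x,y)/K)^p.
\]
So $(u_L+L)/(2L)$ lies below the inf-convolution of $(g_L+L)/(2L)$ for the cost $(r/K)^p$. The definition of $K_p(\delta)$ and \eqref{varlip} then give
\[
\max\big(\Var_\mu(g_L),\Var_\mu(u_L)\big)\le V:=12LD+4L^2\delta=\frac D2+\frac\delta{144}.
\]
Since $e^z\le1+z+z^2$ for $|z|\le1$,
\begin{equation}\label{bounded}
\log\int e^{u_L}\,d\mu\le\int u_L\,d\mu+V=\int g_L\,d\mu-D+V.
\end{equation}

\emph{Step 3: the tails.} Writing the variance as a double integral and using \eqref{medians}, we get
\[
\Var_\mu(g_L)\ge(L/2)^2\mu(g>L)\,\mu(g\le L/2)\ge L^2\mu(g>L)/8,
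\]
and likewise $\Var_\mu(u_L)\ge L^2\mu(u<-L)/8$. So the three numbers $\mu(g>L)$, $\mu(u<-L)$ and $\delta$ are at most $w:=4608V+\delta$. By \eqref{levels},
\[
e^u-e^{u_L}\le e^L\big(e^{c(d(\,\cdot\,,\{g\le L\}))}-1\big),\qquad g_L-g\le c\big(d(\,\cdot\,,\{u\ge-L\})\big).
\]
Both sets have measure at least $1/2$, so \eqref{tail} applies. As $\int e^{u_L}\,d\mu\ge e^{-L}$, we obtain
\[
\log\int e^u\,d\mu\le\log\int e^{u_L}\,d\mu+e^{2L}\eta w,\qquad\int g_L\,d\mu\le\eta w.
\]
Together with \eqref{bounded}, this gives
\[
\log\int e^u\,d\mu\le-D+V+3\eta w\le-D+2V+3\eta\delta\le\delta.\qedhere
\]
\end{proof}

\begin{cor}\label{upper}
Let $t\ge1$ and $0\le\theta\le t$. If $m\theta\le\varepsilon_ot/8$, then $R_{p,m}(\varepsilon_ot/4)\le2\Lambda_p(t,\theta)$.
\end{cor}

\begin{proof}
Let $\delta=\min(\theta,1/2)$ and $\Lambda_p(t,\theta)<R<\infty$. Put
\[
c_o(r)=\varepsilon_ot\min\big(1,(r/2R)^p\big),\qquad c=[c_o-\varepsilon_o\theta]_+.
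\]
Condition (a) holds with $K=Rt^{-1/p}$. For $s\le t$, let $s^*=\max(s,1,\theta)$. Then $\rho_\delta(s)<R(s^*/t)^{1/p}$, so $c_o(2\rho_\delta(s))\le\varepsilon_os^*$. For $s>t$, we have $c_o\le\varepsilon_os$. Hence $c$ satisfies \eqref{bprime}.

By Proposition \ref{key}, $c_o$ satisfies \eqref{dual} with the defect $\delta+\varepsilon_o\theta\le2\theta$. Let $\mu^m(A)\ge1/2$ and $B=\X^m\setminus A_{2R,p}$. Then $\sum_ic_o(d(x_i,y_i))\ge\varepsilon_ot$ for $x\in B$ and $y\in A$. Lemma \ref{tensor} gives $\log(1/\mu^m(B))\ge\varepsilon_ot/2-2m\theta\ge\varepsilon_ot/4$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $R_p(t)<\infty$ for some $t>\log2$, then $K_p<\infty$ by Lemma \ref{self} (ii) and Proposition \ref{lowerK}. Assume now that $K_p<\infty$. Corollary \ref{upper} with $\theta=0$ and \eqref{SN} give
\[
R_p(t)\le2\Lambda_p(4t/\varepsilon_o,0)\le C\big(K_pt^{1/p}+N_p(t)\big).
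\]
In particular $R_p(1)\le CK_p$, by Lemma \ref{rhoK}. Proposition \ref{lowerN} then yields the lower bound in \eqref{additive}, for every $p\le\infty$. Together with Proposition \ref{lowerK}, this proves \eqref{order}.

It remains to prove the upper bound in \eqref{additive}. Let $p<\infty$ and $K=2K_p$. For a constant $M\ge3$ to be chosen, set
\[
h(\sigma)=\rho(\sigma)+8K\big(2+M\log(e+\sigma)\big),\qquad\psi(r)=\int_0^\infty\1_{\{h(\sigma)\le r\}}\,d\sigma.
\]
The function $\psi$ is finite, non decreasing and continuous. By Lemma \ref{rhoK}, $\rho(\xi')\le8K(\xi'+1)$ and $\rho(s)\le\rho(\sigma)+8K([s-\sigma]_++1)$. So $h(\sigma)\le\rho(s)+\rho(\xi')$ implies $\xi'\ge M\log(e+\sigma)-[s-\sigma]_+$. Therefore
\[
\E\,\psi\big(\rho(s)+\rho(\xi')\big)\le\varphi_M(s):=\int_0^\infty\min\big(1,e^{[s-\sigma]_+}(e+\sigma)^{-M}\big)\,d\sigma.
\]
We have $\varphi_3(s)\le s+1$. For $s\ge9$, splitting the integral at $s-2\log s\ge s/2$ gives $\varphi_3(s)\le s-2\log s+2$. So $\E e^{\varphi_3(\xi)}<\infty$. Since $\varphi_M$ decreases to $0$ as $M\to\infty$, there is a universal $M$ with $\E e^{\varphi_M(\xi)}\le1+\eta/3$. As $e^{\eta/3}(1+\eta/3)\le1+\eta$, Proposition \ref{key} applies with $\delta=0$ to
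\[
c(r)=\min\big(\eta(r/K)^p,\ \psi(r)+\eta/3\big).
\]

Let $t\ge1$, and let $z_1,\dots,z_n\ge0$ satisfy $\sum c(z_i)\le t+1$. We bound $\|z\|_p$. Put $\sigma_i=\psi(z_i)$ and $J=\{i;\ c(z_i)=\sigma_i+\eta/3\}$. Then
\[
\sum_{i\notin J}z_i^p\le CK^pt,\qquad|J|\le Ct,\qquad\sum_{i\in J}\sigma_i\le t+1.
\]
By the definition of $\psi$ and the inequality $\log x\le px^{1/p}$,
\[
z_i<h(\sigma_i+1)\le\rho(\sigma_i)\1_{\{\sigma_i\ge1\}}+CpK(e+\sigma_i)^{1/p}.
\]
Minkowski's inequality gives $\|z\|_p\le N_p(t+1)+CpKt^{1/p}$. Moreover $N_p(t+1)\le N_p(t)+\rho(2)$. Indeed, in a family $(t_i)$ admissible for $t+1$, one can either lower some $t_i\ge2$ by $1$ or delete some $t_i<2$. We have shown that
\[
\sum_ic(z_i)\le t+1\quad\Longrightarrow\quad\|z\|_p\le r:=N_p(t)+CpKt^{1/p}.
\]

Now let $\mu^n(A)\ge1/2$ and $r'=R_p(\log(e+t))$. By Lemma \ref{self} (ii), $r'\le CK\log(e+t)\le CpKt^{1/p}$. Let $B=\X^n\setminus A_{r+r',p}$. Then $c_B\ge t+1$ on $A_{r',p}$, and this set has measure at least $t/(t+1)$. By Lemma \ref{tensor}, $\mu^n(B)\le e^{-t}$. Hence $R_p(t)\le r+r'$. \qed

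\subsection{Proofs of Theorem \ref{thmT} and Corollary \ref{corT}}
Let $p<\infty$, and suppose first that $K_p<\infty$. Put $K=2K_p$, $M=4/\varepsilon_o$, $\Gamma(t)=Kt^{1/p}+S_p(t)$ and
\[
c_*(r)=\sup_{t\ge1}\,t\min\Big(1,\Big(\frac r{M\Gamma(t)}\Big)^p\Big).
\]
We claim that $\mu$ satisfies $\T(c_*)$. We have $c_*(r)\le(r/MK)^p$, which gives (a). The cost $c_*$ is non decreasing and $c_*(r)/r^p$ is non increasing, so $c_*$ is continuous. Let $s,t\ge1$. If $s\le t$, then $\rho(s)\le(s/t)^{1/p}\Gamma(t)$. If $s\ge t$, then $\rho(s)\le2(s/t)\Gamma(t)$ by subadditivity, and we use $\min(1,x^p)\le x$. In both cases the term of index $t$ in $c_*(2\rho(s))$ is at most $4s/M$. So \eqref{bprime} holds, and the claim follows from Proposition \ref{key}.

\begin{proof}[Proof of Theorem \ref{thmT}]
Assume $\CI_p^\infty(\alpha)$ with $c_\alpha\not\equiv0$, so that $K_p<\infty$. If $\alpha(R)\le e^{-t}$ and $t\ge1$, then $R\ge R_p(t)\ge\Gamma(t)/C$ by Theorem \ref{main}. Hence $c_\alpha(r/(CM))\le c_*(r)$, which proves the first assertion.

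Conversely, assume $\T(c_\alpha)$, and let $\alpha(R)\le e^{-t}$ with $t\ge1$, $R>0$. Then \eqref{dual} holds for $\mu^n$, with $\delta=0$ and $c(r)=t\min(1,(r/R)^p)$. Let $\mu^n(A)\ge1/2$ and $g=t\1_{\X^n\setminus A}$. We have $Q_cg\ge0$, and $Q_cg=t$ on $B=\X^n\setminus A_{R,p}$. So $1+(e^t-1)\mu^n(B)\le e^{t/2}$. This shows that $R_p(\log(1+e^{t/2}))\le R$. Lemma \ref{self} (ii) with $t_o=\log(1+\sqrt e)$ gives $R_p(t)\le CR$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corT}]
Let $\gamma=K_p+\sup_{s\ge1}\rho(s)s^{-1/p}$. If $\gamma<\infty$, then $\Gamma(t)\le2\gamma t^{1/p}$. Letting $t\to\infty$ gives $c_*(r)\ge(r/2M\gamma)^p$, so $\tau_p^{1/p}\le2M\gamma$. If $\tau_p<\infty$, Lemma \ref{tensor} with $c(r)=r^p/\tau_p$ gives $R_p(t)\le(2\tau_pt)^{1/p}$. Then $\gamma\le C\tau_p^{1/p}$ by Theorem \ref{main}. Finally, if $K_p<\infty$ and $\tau_p=\infty$, then $S_p(t)t^{-1/p}$ increases to $\infty$, and the last assertion follows from \eqref{SN} and \eqref{additive}.
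\end{proof}

\section{Profiles of power type: proof of Theorem \ref{thmQ}}

Multiplying $d$ by $a^{1/k}$, we may assume that $a=1$. Then (1) says that $R_p(t)\le r_o+t^{1/k}$ for all $t$. Statement (2) says that $K_p<\infty$ and $\rho(s)\le r_1+s^{1/k}$ for all $s$. So (1) implies (2), by Theorem \ref{main} and Lemma \ref{self} (i).

For the other implications we use the costs
\begin{equation}\label{costs}
c(r)=\psi([r-b]_+)+\varepsilon\min\big(1,(r/b)^p\big),
\end{equation}
without the last term if $p=\infty$. When $k>1$, we take $\psi(x)=x^k$ and set $q=k$. When $k=1$ this choice fails, by Remark \ref{remQ}. We then fix $q\in(1,p)$ and let $\psi$ range over the $q$-Lipschitz functions
\[
\psi_t(x)=t\min(1,x/t)^q,\qquad t\ge1.
\]
In all cases $q<p$, $\psi(x)\le x^k$, and $\psi(x)/x^q$ is non increasing.

\subsection{From (2) to the transport-entropy inequalities}
Assume (2), and let $K=2K_p$ and $\varepsilon=\eta/3$. We show that the costs \eqref{costs} satisfy the assumptions of Proposition \ref{key}, with $\delta=0$, for some large $b$ independent of $t$. Since $k<p$, condition (a) holds for all large $b$. Write $b=2r_1+2\beta$. Then
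\[
\bar c(s)\le\varepsilon+F_\beta(s),\qquad F_\beta(s):=\E\,\psi\big([s^{1/k}-\beta]_++[(\xi')^{1/k}-\beta]_+\big).
\]
For (b), it suffices to show that $\E e^{F_\beta(\xi)}\to1$ as $\beta\to\infty$, uniformly in $t$ when $k=1$.

Suppose that $k>1$. Let $\zeta_\beta$ be the $L^k$ norm of $[(\xi')^{1/k}-\beta]_+$, which tends to $0$. By Minkowski's inequality, $F_\beta(s)\le([s^{1/k}-\beta]_++\zeta_\beta)^k$, so $F_\beta\to0$ pointwise. Once $\beta\ge2$ and $\zeta_\beta\le1$,
\[
F_\beta(s)\le\max(1,s^{1/k}-1)^k\le\max(1,s-s^{1-1/k}).
\]
So dominated convergence applies.

Suppose that $k=1$. Then $F_\beta(s)\le\psi_t([s-\beta]_+)+qe^{-\beta}$, and
\[
\E e^{\psi_t([\xi-\beta]_+)}\le1+e^{-\beta}\int_0^\infty e^{\psi_t(x)-x}\,dx.
\]
By concavity, $x-\psi_t(x)\ge(1-2^{1-q})\min(x,t-x)$ on $[0,t]$. So the last integral is at most $1+2/(1-2^{1-q})$, for every $t$.

In both cases $\mu$ satisfies $\T(c)$. In particular, (2) implies (3) when $k>1$.

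\subsection{From the transport-entropy inequalities to (1)}
Let $b,\varepsilon>0$ be arbitrary, and assume that $\T(c)$ holds for the costs \eqref{costs}. We claim that there is $b'$, independent of $n$ and $t$, such that
\begin{equation}\label{superadd}
\sum_{i=1}^nc(z_i)\ge\psi\big([\|z\|_p-b']_+\big),\qquad\forall z\in(\R^+)^n.
\end{equation}
For $p=\infty$, take $b'=b$. For $p<\infty$, let $b_1=pb/(p-q)$. On $[b_1,\infty)$ the function $(r-b)^q/r^p$ is non increasing, hence so is $c(r)/r^p$. On $(0,b_1]$ we have $c(r)/r^p\ge\varepsilon/b_1^p$. Choose $b'\ge b_1$ such that $(R^k+\varepsilon)/R^p\le\varepsilon/b_1^p$ for all $R\ge b'$. If $R=\|z\|_p\ge b'$, then $c(z_i)\ge z_i^pc(R)/R^p$ for every $i$. Summing gives $\sum c(z_i)\ge c(R)$, which proves \eqref{superadd}.

By Lemma \ref{tensor}, every non empty $B\subset\X^n$ therefore satisfies
\begin{equation}\label{final}
\log\frac1{\mu^n(B)}\ge\int\psi\big([d_p(y,B)-b']_+\big)\,\mu^n(dy).
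\end{equation}
Let $\mu^n(A)\ge1/2$ and $B=\X^n\setminus A_{r,p}$, assumed non empty. Then $d_p(y,A)+d_p(y,B)\ge r$ for all $y$.

If $k>1$, then \eqref{final} and Jensen's inequality give $\int d_p(\,\cdot\,,B)\,d\mu^n\le b'+(\log(1/\mu^n(B)))^{1/k}$. The same holds for $A$. Adding the two bounds, we get
\[
r\le2b'+(\log2)^{1/k}+\big(\log(1/\mu^n(B))\big)^{1/k}.
\]
So (3) implies (1).

If $k=1$, assume (2), let $r\ge b'+1$, and use \eqref{final} with $\psi=\psi_t$, $t=r-b'$. Since $\psi_t(t)=t$ and $\psi_t$ is $q$-Lipschitz, Lemma \ref{self} (iii) gives
\[
\log\frac1{\mu^n(B)}\ge t-q\int d_p(y,A)\,\mu^n(dy)\ge r-b'-CqR_p(1).
\]
As $R_p(1)<\infty$ by Theorem \ref{main}, this proves (1). \qed

\section{Products with a fixed number of factors: proof of Theorem \ref{thmn}}

A constant factor in the dimension can be absorbed thanks to the following lemma.

\begin{lem}\label{doubling}
For $t\ge1$, $R_{p,2n}(t)\le4R_{p,n}(t+1)$.
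\end{lem}

\begin{proof}
Let $r=R_{p,n}(t+1)$. Since $e^{-t-1}<1/4$, Lemma \ref{small} shows that $\mu^n(B_{2r,p})\ge1-e^{-t-1}$ whenever $\mu^n(B)\ge1/4$. Let $A\subset\X^n\times\X^n$ have measure at least $1/2$, and denote its sections by $A^x$. The set $B=\{x;\ \mu^n(A^x)\ge1/4\}$ has measure at least $1/4$. If $x\in B_{2r,p}$ and $r'>4r$, the section of $A_{r',p}$ at $x$ contains $(A^{x'})_{2r,p}$ for some $x'\in B$. Hence $\mu^{2n}(A_{r',p})\ge(1-e^{-t-1})^2\ge1-e^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmn}]
Let $m=\max(1,\lfloor\varepsilon_on/8\rfloor)$. For every $T\ge1$,
\[
R_{p,m}(\varepsilon_oT/4)\le2\Lambda_{p,n}(T).
\]
If $\varepsilon_on\ge8$, this is Corollary \ref{upper}. Otherwise $m=1$, and it follows from $R_{p,1}(T)\le\rho_\delta(T)$, which holds for all $\delta\le1/2$. We have $n\le2^jm$ with $j=\lceil\log_2(16/\varepsilon_o)\rceil$. By Lemma \ref{doubling},
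\[
R_{p,n}(t)\le4^jR_{p,m}(t+j)\le2\cdot4^j\Lambda_{p,n}(T)
\]
as soon as $T\ge4(1+j)t/\varepsilon_o$. This proves the first inequality, for every large enough $C$.

We turn to the second one. Let $\theta=t/n$ and $\delta=\min(\theta,1/2)$. If $\theta>1/2$, then $K_p(\delta)=0$. Otherwise Proposition \ref{lowerK} gives $K_p(\delta)t^{1/p}\le5R_{p,600n}(300t)$.

Next, let $\max(1,\theta)\le s\le t$ and $0\le r<\rho_\delta(s)$. By Lemma \ref{block}, there are $\ell\le1/(2\delta)$ and $B\subset\X^\ell$ such that $\mu^\ell(B)\ge1/2$ and $\mu^\ell(\X^\ell\setminus B_{r,p})>e^{-s-3}$. Now let $m=\lceil t/s\rceil\le2t/s$. Since $s\delta\ge\theta/2$, we have $m\ell\le2n$. Let $A$ be the set of points of $(\X^\ell)^m$ with at least $m/2$ blocks in $B$. Its measure is at least $1/2$. The points with no block in $B_{r,p}$ are at distance more than $r(m/2)^{1/p}$ from $A$, and their measure exceeds $e^{-m(s+3)}\ge e^{-8t}$. Hence $(t/s)^{1/p}r\le2R_{p,2n}(8t)$.

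Altogether, $\Lambda_{p,n}(t)\le7R_{p,600n}(300t)$, and Lemma \ref{doubling} completes the proof.
\end{proof}

\end{document}
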